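\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QR}{\ensuremath{\mathrm{Q}\mathbb{R}}\xspace}
\newcommand{\fotr}{\textup{FOTR}\xspace}
\newcommand{\fotrinv}{\textup{FOTRINV}\xspace}
\newcommand{\Pow}{\mathrm{Pow}}

\title{Compactifying Devil's Games\\
A Short Proof that \fotrinv is \QR-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class \QR consists of the problems that reduce in polynomial time to the
first-order theory of the reals. Meijer, de~Mesmay, Miltzow, Schaefer and Stade
proved that this theory stays \QR-complete when it is cut down to \fotrinv, where
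all quantifiers range over compact intervals and the matrix is a conjunction of
additions and inversions.

We give a short proof of their theorem. Its difficult part, the passage to compact
ranges and closed constraints, becomes an explicit formula: each quantifier block
receives one new variable, and the matrix receives one new monomial per
alternation. Correctness follows by induction from an elementary fact about
functions of one variable. The only result we use without proof is the textbook
bound for quantifier elimination. The same argument gives the corresponding
theorem for the real polynomial hierarchy.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a devil's game, a human and a devil take turns choosing from a continuum of
moves. Meijer, de~Mesmay, Miltzow, Schaefer and Stade~\cite{MMMSS25} showed that
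several such games are exactly as hard as the first-order theory of the reals.
Their central theorem says that the moves can be confined to compact intervals and
the rules to a few kinds of equations. We give a simpler proof of that theorem.

\subsection{Motivation}

The obstacle can be seen in a game with two moves, which we take
from~\cite{MMMSS25}.

\begin{center}
\textit{The devil names a number $y\in[0,1]$. You answer with a number $x$, and you
win if $y(xy-1)=0$.\\
Can you still win if you must announce a bound on $|x|$ beforehand?}
\end{center}

Without the announcement you always win. With it you always lose, because the devil
picks a tiny positive $y$. So the quantifiers of a sentence cannot simply be
truncated, however generous the bounds are. We show that they can be truncated if
the game is played for a score and the score is adjusted by suitable monomials.

\subsection{Results and Definitions}

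A first-order formula is built from polynomial equations and inequalities using
$\land,\lor,\lnot,\rightarrow$ and quantifiers over $\R$. Coefficients are integers
unless we say otherwise. The set of true sentences is called \fotr, and \QR is the
class of languages with a polynomial-time many-one reduction to \fotr. We may assume
that sentences are in prenex form. The quantifier-free part is called the
\emph{matrix}.

\paragraph{\fotrinv.}
The following problem and theorem are from~\cite{MMMSS25}.

\begin{definition}[\fotrinv]
An instance is a sentence $\exists x_1\forall x_2\dots Q_nx_n:\Phi$ with strictly
alternating quantifiers, each binding one variable. Existential variables range over
$[\frac12,2]$ and universal variables over $[\frac34,1]$. The matrix $\Phi$ is a
conjunction of constraints
\[x=1,\qquad x+y=z,\qquad x\cdot y=1,\]
with $x,y,z\in\{x_1,\dots,x_n\}$. The question is whether the sentence is true.
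\end{definition}

\begin{restatable}{theorem}{MainTHM}\label{thm:main}
\fotrinv is \QR-complete.
\end{restatable}

\paragraph{Real Polynomial Hierarchy.}
The classes $\Sigma_j\R$ and $\Pi_j\R$ are defined like \QR, using only sentences
with $j$ alternating blocks of quantifiers, of which the first is existential or
universal, respectively. Imposing the ranges and constraints of \fotrinv on such
sentences gives the problems $\exists_j\mathrm{INV}$ and $\forall_j\mathrm{INV}$.
Abrahamsen, Adamaszek and Miltzow~\cite{AAM22} proved that $\exists_1\mathrm{INV}$
is $\Sigma_1\R$-complete. Our proof also recovers the extension to higher levels
given in~\cite{MMMSS25}.

\begin{restatable}{theorem}{HierarchyTHM}\label{thm:hierarchy}
Let $j\ge1$ be fixed. Then $\forall_{2j}\mathrm{INV}$ is complete for
$\Pi_{2j}\R$, and $\exists_{2j+1}\mathrm{INV}$ is complete for $\Sigma_{2j+1}\R$.
\end{restatable}

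\subsection{Discussion and Context}

\paragraph{The Original Proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{MMMSS25}. It writes each unbounded quantifier as a limit of bounded ones
and smooths the formula with perturbed copies of the universal variables. Five
exchange lemmas then move the limits to the front. The resulting ranges depend on
earlier variables, so a second induction is needed to bound them uniformly, followed
by a rescaling.

Our proof has no limit operators, smoothing, exchange lemmas or variable ranges.
Theorem~\ref{thm:compact} replaces all of them, and its proof takes place in the
unit cube. Both proofs rely on the same bound for quantifier elimination.

\paragraph{Earlier Compactifications.}
D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell~\cite{DLNOW21} obtained compact
ranges for $\exists\forall$-sentences with non-strict inequalities; see also
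Jungeblut, Kleist and Miltzow~\cite{JKM24}. Closest in spirit to our argument is the
work of Schaefer and \v{S}tefankovi\v{c}~\cite{SS25}. They make the matrix strict by
comparing a polynomial with a high power of a small variable, using a
{\L}ojasiewicz inequality whose exponent does not depend on the real parameters.
They also handle open ranges, and closed ranges with an unrestricted matrix. Closed
ranges together with a closed matrix were left as a conjecture beyond the second
level.

\paragraph{Borrowed Ingredients.}
Our four lemmas are versions of known facts, and we prove all of them.
Lemma~\ref{lem:growth} is the one-variable case of the inequality of
{\L}ojasiewicz~\cite{L59}. A similar estimate for planar semi-algebraic sets is used
in~\cite{MMMSS25} to exchange two limits. Lemma~\ref{lem:normal} combines standard
transformations from~\cite{SS17,SS25}. Lemma~\ref{lem:power} is the doubling trick of
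Fischer and Rabin~\cite{FR74} and Davenport and Heintz~\cite{DH88}, which serves the
same purpose in~\cite{MMMSS25}. Lemma~\ref{lem:inversion} follows the idea
of~\cite{AAM22} to compute squares from inverses. Our contribution is the formula in
Theorem~\ref{thm:compact} and the induction behind it.

\subsection{Proof Techniques}

\paragraph{One Half-Open Quantifier.}
Formulas with compact ranges and closed constraints define only closed sets, so they
are not closed under negation. We repair this by allowing a single quantifier over a
half-open interval. That is, we consider conditions on $y$ of the form
\begin{equation}\label{eq:shape}
\exists t\in(0,1]:\ g(y,t)\le0,
\end{equation}
where $g$ arises from a polynomial by taking minima and maxima over $[0,1]$.

An existential quantifier over $[0,1]$ preserves this form, since it commutes with
$\exists t$ and becomes a minimum. The point is that negation preserves it too. The
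negation of~\eqref{eq:shape} says that $g(y,\cdot)$ is positive on $(0,1]$. A
continuous semi-algebraic function with this property is at least $st^D$ for some
$s>0$. Here $s$ depends on $y$, but $D$ can be chosen independently of $y$. So the
negation is equivalent to
\[\exists s\in(0,1]:\ \max_{t\in[0,1]}\bigl(st^D-g(y,t)\bigr)\le0,\]
which again has the form~\eqref{eq:shape}. The range of $t$ is now compact, and $s$
has taken over its role.

\paragraph{Summary.}
Every quantifier prefix can be written with $\exists$ and $\lnot$. Working from the
inside out, we carry one half-open quantifier to the front of the sentence. There it
depends on no other variable, and we replace it by a small constant. It remains to
express the high powers by short formulas and to trade multiplications for
inversions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formula Compactification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

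In this section we prove Theorems~\ref{thm:main} and~\ref{thm:hierarchy}.
\emph{When no range is stated, each variable under a quantifier, a minimum or a
maximum ranges over $[0,1]$.}

\subsection{Definitions and Basic Tools}

\paragraph{Quantifier Elimination.}
The \emph{degree} of a formula is the largest degree of its polynomials. It has
\emph{bit size} at most $\tau$ if all its coefficients are integers of absolute value
less than $2^\tau$.

\begin{theorem}[{Basu, Pollack and Roy~\cite[Theorem 14.16]{BPR06}}]\label{thm:qe}
There is an integer $c\ge2$ with the following property. Let $\theta$ be a prenex
formula with real coefficients, degree at most $d\ge2$, at most two free variables,
and at most $k$ quantifier blocks of at most $n$ variables each. Then $\theta$ is
equivalent to a quantifier-free formula of degree at most $d^{(cn)^k}$. If $\theta$
has bit size at most $\tau$, then this formula has bit size at most
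$\tau d^{(cn)^k}$.
\end{theorem}

The theorem also covers quantifiers over $[0,1]$, since ranges can be moved into the
matrix as linear inequalities. We use it only in the analysis. The reduction never
eliminates a quantifier.

\paragraph{Growth of Positive Functions.}
The next lemma is what lets us negate.

\begin{lemma}[Growth]\label{lem:growth}
Let $g\colon[0,1]\to\R$ be continuous. Suppose that
$E=\{(t,w)\in[0,1]\times\R: g(t)\le w\}$ is defined by a quantifier-free formula with
real coefficients and degree at most $D\ge1$. Then $g$ is positive on $(0,1]$ if and
only if there is an $s\in(0,1]$ with $g(t)\ge st^D$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. Suppose that $g$ is positive on $(0,1]$ and that no
such $s$ exists. Since $g(0)\ge0$, there are $t_j\in(0,1]$ with
$g(t_j)/t_j^D\to0$. We have $t_j\to0$, because $g$ has a positive minimum on
$[\eta,1]$ for each $\eta\in(0,1]$.

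The point $(t_j,g(t_j))$ lies on the boundary of $E$. Hence some nonzero polynomial
$P$ of the formula vanishes there, as otherwise all signs would be constant nearby.
After passing to a subsequence, $P$ is the same for all $j$. Write
$P(t,w)=w^m\bigl(A(t)+wR(t,w)\bigr)$ with polynomials $A\ne0$ and $R$. Since
$g(t_j)>0$ and $R$ is bounded on the graph of $g$,
\[\frac{A(t_j)}{t_j^D}=-\frac{g(t_j)}{t_j^D}\,R(t_j,g(t_j))\longrightarrow0.\]
This is impossible, because the lowest-order term of $A$ has degree at most $D$.
\end{proof}

\paragraph{A Normal Form.}
We begin the reduction by concentrating all non-compactness in one innermost
variable. Blocks of variables are allowed to be empty.

\begin{lemma}\label{lem:normal}
Let $\Phi$ be a prenex sentence over $\R$ with $k$ blocks
$\exists\forall\dots\exists$. In polynomial time we can compute an integer polynomial
$p$ of degree at most $8$ such that $\Phi$ is equivalent to
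\begin{equation}\label{eq:normal}
\exists x_1\,\forall x_2\dots\exists x_k\ \exists t\in(0,1]:\
p(x_1,\dots,x_k,t)\le0.
\end{equation}
For $i<k$, the block $x_i$ has as many variables as the $i$-th block of $\Phi$.
\end{lemma}

\begin{proof}
Put $\rho(u)=\frac{2u-1}{u(1-u)}$ for $0<u<1$, and $\rho(0)=\rho(1)=0$. This maps
$[0,1]$ onto $\R$, and $y=\rho(u)$ is a quantifier-free condition. So we may replace
each quantified variable $y_j\in\R$ by $u_j\in[0,1]$, and the matrix $\varphi(y)$ by
\[\exists y\in\R^N:\ \varphi(y)\land\textstyle\bigwedge_j y_j=\rho(u_j).\]

We turn this into one equation as in~\cite[Lemma 3.2]{SS17}. Remove negations so that
every atom reads $q\ge0$ or $q>0$. Replace these by $q-w^2=0$ and $qw^2-1=0$, each
with a fresh existential variable $w\in\R$. Next replace $a=0\land b=0$ by
$a^2+b^2=0$, and $a=0\lor b=0$ by $ab=0$. The condition now says that an arithmetic
circuit of polynomial size has output zero. With one more existential variable per
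gate, it becomes a system of quadratic equations. Summing their squares gives the
equivalent condition $\exists z\in\R^m:F(u,z)\le0$, where $F$ has degree at most $4$.

The vectors $z\in\R^m$ are exactly the vectors $(2v-\mathbf 1)/t$ with
$v\in[0,1]^m$ and $t\in(0,1]$. We add $v$ to the last block and take
$p=t^4F\bigl(u,(2v-\mathbf 1)/t\bigr)$.
\end{proof}

\subsection{The Compactification Theorem}

Consider a sentence of the form~\eqref{eq:normal}, with $k\ge3$ odd and $p$ of degree
at most $8$ and bit size at most $\tau\ge1$. Let $n$ be one more than the largest
size of a block $x_i$, and let $B$ be the least power of two with $B\ge2(cn)^k$. Set
\[D_i=2^{B^{k+2-i}}\quad(1\le i\le k+1),\qquad\qquad \delta=2^{-\tau D_1}.\]
Thus $D_{k+1}\ge8$ and $D_i=D_{i+1}^B$.

\begin{theorem}[Compactification]\label{thm:compact}
Sentence~\eqref{eq:normal} is equivalent to
\begin{multline}\label{eq:compact}
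\exists x_1\ \forall(x_2,t_2)\ \exists(x_3,t_3)\dots\exists(x_k,t_k):\\
\delta\,t_2^{D_2}-t_2t_3^{D_3}+t_3t_4^{D_4}-\dots-t_{k-1}t_k^{D_k}
+p(x_1,\dots,x_k,t_k)\le0.
\end{multline}
\end{theorem}

\begin{proof}
Write $x_{<i}=(x_1,\dots,x_{i-1})$. For $i=k,\dots,1$ we define a formula
$\varphi_i(x_{<i})$, a function $g_i(x_{<i},t_i)$ and a polynomial $H_i$ by
\begin{align*}
\varphi_k&\equiv\exists x_k\,\exists t_k\in(0,1]:p\le0,
 & g_k&=\min_{x_k}\,p,
 & H_k&=p,\\
\varphi_i&\equiv\exists x_i\,\lnot\varphi_{i+1},
 & g_i&=\min_{x_i}\,\max_{t_{i+1}}\bigl(t_it_{i+1}^{D_{i+1}}-g_{i+1}\bigr),
 & H_i&=t_it_{i+1}^{D_{i+1}}-H_{i+1},
\end{align*}
where $p=p(x_1,\dots,x_k,t_k)$. As $k$ is odd, $\varphi_1$ is equivalent
to~\eqref{eq:normal}.

All extrema are taken over compact cubes, so they are attained and each $g_i$ is
continuous. A minus sign exchanges minima and maxima. Unfolding the recursion
therefore gives
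$g_i=\min_{x_i}\max_{x_{i+1},t_{i+1}}\min_{x_{i+2},t_{i+2}}\cdots H_i$, that is,
\begin{equation}\label{eq:unfold}
g_i(x_{<i},t_i)\le w\quad\iff\quad
\exists x_i\ \forall(x_{i+1},t_{i+1})\ \exists(x_{i+2},t_{i+2})\cdots:\ H_i\le w.
\end{equation}
The formula on the right has at most $k$ blocks of at most $n$ variables. Its degree
is at most $D_{i+1}+1\le D_{i+1}^2$, and by the choice of $B$,
\begin{equation}\label{eq:degree}
\bigl(D_{i+1}^2\bigr)^{(cn)^k}\le D_i.
\end{equation}
Fix $x_{<i}$ and regard its entries as real coefficients. Then
Theorem~\ref{thm:qe} shows that Lemma~\ref{lem:growth} applies to
$g_i(x_{<i},\cdot)$ with $D=D_i$.

\medskip\noindent\emph{Moving the half-open quantifier.}
We claim that for all $i$ and all $x_{<i}$ in the unit cube,
\begin{equation}\label{eq:invariant}
\varphi_i(x_{<i})\quad\iff\quad\exists t_i\in(0,1]:\ g_i(x_{<i},t_i)\le0.
\end{equation}
For $i=k$ this holds by definition. If it holds for $i+1$, then by
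Lemma~\ref{lem:growth},
\[\lnot\varphi_{i+1}
\iff\forall t_{i+1}\in(0,1]:g_{i+1}>0
\iff\exists t_i\in(0,1]:\ \max_{t_{i+1}}\bigl(t_it_{i+1}^{D_{i+1}}-g_{i+1}\bigr)\le0.\]
Applying $\exists x_i$ to both ends and swapping it with $\exists t_i$ proves the
claim for $i$.

\medskip\noindent\emph{Removing it.}
By~\eqref{eq:invariant}, sentence~\eqref{eq:normal} is true if and only if
$T=\{t\in(0,1]:g_1(t)\le0\}$ is nonempty. By~\eqref{eq:unfold}, \eqref{eq:degree} and
Theorem~\ref{thm:qe}, the set $T$ is defined by a quantifier-free formula of bit size
at most $\tau D_1$. No nonzero polynomial of this formula has a root $t$ in
$(0,\delta]$. Indeed, if its lowest-order term has degree $m$, then this term has
absolute value at least $t^m$, while the finitely many other terms contribute less
than
\[(\delta^{-1}-1)\,t^m\,(\delta+\delta^2+\cdots)=t^m.\]
So $T$ contains all of $(0,\delta]$ or none of it. The definition of $g_1$ shows that
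it is non-decreasing, so a nonempty $T$ meets $(0,\delta]$. Hence $T\ne\emptyset$ if
and only if $g_1(\delta)\le0$. By~\eqref{eq:unfold}, this is
sentence~\eqref{eq:compact}.
\end{proof}

\subsection{Applications}

It remains to write~\eqref{eq:compact} in the syntax of \fotrinv. A \emph{cube
formula} is a prenex formula whose variables range over $[0,1]$ and whose matrix is a
conjunction of equations $q=0$. Here each $q$ is an integer polynomial of degree at
most $8$, given as a sum of monomials. A conjunction of cube formulas becomes a cube
formula when we rename the bound variables apart and concatenate the prefixes.

\paragraph{Short Formulas for High Powers.}
The exponents $D_i$ are doubly exponential, which is too large for repeated squaring.
Universal quantifiers solve this problem.

\begin{lemma}\label{lem:power}
In time polynomial in $e$ we can construct a cube formula $\Pow_e(a,b)$ that holds
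for $a,b\in[0,1]$ if and only if $b=a^{2^{2^e}}$.
\end{lemma}

\begin{proof}
Let $\Pow_0(a,b)$ be $b=a^2$, and let $\Pow_{e+1}(a,b)$ be
\[\exists m\,\forall u\,\exists\beta,\gamma,a',b':\quad
\beta^2=\beta\ \land\ \beta+\gamma=2u\ \land\
(a',b')=(1-\beta)(a,m)+\beta(m,b)\ \land\ \Pow_e(a',b').\]
The first two equations are solvable for every $u\in[0,1]$, and they imply
$\beta\in\{0,1\}$. The choice $u=0$ forces $\beta=0$, and $u=1$ forces $\beta=1$. So
the formula is equivalent to $\exists m:\Pow_e(a,m)\land\Pow_e(m,b)$, which squares
the exponent. Each step adds a constant number of variables and equations.
\end{proof}

\paragraph{From Multiplication to Inversion.}
The last tool rests on the fact that the harmonic mean of $1+a$ and $1-a$ is
$1-a^2$.

\begin{lemma}\label{lem:inversion}
Given a cube sentence, we can compute in polynomial time an equivalent sentence with
the ranges and constraints of \fotrinv. Its sequence of quantifiers is the old one
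followed by existential quantifiers.
\end{lemma}

\begin{proof}
Substitute $x=4a$ for each variable $x$. We call the new variables
$a\in[0,\frac14]$ the \emph{inputs}. Then divide each equation $q=0$ by a power of
two, so that the absolute values of its coefficients sum to at most $\frac14$.

\medskip\noindent\emph{A program with small values.}
We compute each $q$ from the inputs and the constant $\frac14$ by a straight-line
program with the operations
\[a+b,\qquad a-b,\qquad a/2,\qquad \iota(a)=\frac1{1+a}-1,\]
in such a way that all values lie in $J=[-\frac14,\frac12]$. We have
$0=\frac14-\frac14$ and $-a=0-a$. For $|a|,|b|\le\frac14$ we square and multiply by
\[a^2=-\iota\Bigl(\frac{\iota(a)+\iota(-a)}2\Bigr),\qquad
ab=\Bigl(\frac a2+\frac b2\Bigr)^2-\Bigl(\frac a2-\frac b2\Bigr)^2.\]
These computations stay in $J$, since $\iota(\pm a)\in[-\frac15,\frac13]$, their sum
$2a^2/(1-a^2)$ lies in $[0,\frac2{15}]$, and $|\frac a2\pm\frac b2|\le\frac14$.

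Up to sign, each coefficient of $q$ is a sum of distinct numbers $2^{-j}$ with
$j\ge2$, so we obtain it from $\frac14$ by halving and adding. We multiply it by the
inputs in its monomial one at a time, and then add up the terms. By our scaling, all
partial products and partial sums have absolute value at most $\frac14$. The program
has polynomial length.

Each step of the program is a relation $a=\frac14$, $a+b=c$ or $(1+a)(1+b)=1$ that
uniquely determines the new value from earlier ones. The final test $q=0$ is the
relation $q+q=q$.

\medskip\noindent\emph{Shifting into range.}
The constraints $C_1=1$, $C_2+C_2=C_1$, $C_1+C_2=C_3$ and $C_4+C_4=C_3$ provide the
constants $1,\frac12,\frac32,\frac34$. We represent each input and each program value
$a$ by a variable $X_a$ standing for $\frac34+a$. We also add variables $S_a,U_a$
with
\[X_a+\tfrac34=S_a,\qquad U_a+\tfrac12=S_a,\]
so that $S_a=\frac32+a$ and $U_a=1+a$. For $a\in J$, all three variables lie in
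$[\frac12,2]$. The three kinds of relations are now equivalent to the constraints
\[X_a=1,\qquad X_a+X_b=S_c,\qquad U_a\cdot U_b=1.\]
Finally, for each input $a$ we add variables $V_a,W_a$ with $X_a+X_a=V_a$ and
$W_a+1=V_a$. These two constraints are solvable in $[\frac12,2]$ if and only if
$X_a\in[\frac34,1]$.

For each input $a$, we quantify $X_a$ in the place of $a$. All other variables are
existential and come last. If the input variables $X_a$ lie in $[\frac34,1]$, then
the constraints are solvable in $[\frac12,2]$ exactly when all equations $q=0$ hold.
If one of them lies outside $[\frac34,1]$, the constraints have no such solution. So
the universal inputs have the correct range, and letting the existential inputs range
over $[\frac12,2]$ does not change the truth value.
\end{proof}

\paragraph{\QR-Completeness of \fotrinv.}
We now assemble the reduction.

\MainTHM*

\begin{proof}
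Membership holds because the ranges can be written as inequalities. For hardness, let
$\Phi$ be a prenex sentence. After adding empty blocks, it has $k\ge3$ blocks
$\exists\forall\dots\exists$. By Lemma~\ref{lem:normal} and
Theorem~\ref{thm:compact}, it is equivalent to~\eqref{eq:compact}.

Let $M$ be $k$ plus the sum of the absolute values of the coefficients of $p$. The
polynomial in~\eqref{eq:compact} is at least $-M$ on the unit cube.
So~\eqref{eq:compact} is equivalent to
\begin{multline}\label{eq:final}
\exists x_1\ \forall(x_2,t_2)\dots\exists(x_k,t_k)\ \exists t_0,t_1,w_2,\dots,w_k,r:\\
2^\tau t_0=1\ \land\ t_1=t_0^{D_1}\ \land\ \bigwedge_{i=2}^k w_i=t_i^{D_i}\ \land\
\sum_{i=2}^k(-1)^it_{i-1}w_i+p+Mr=0.
\end{multline}
We have $D_i=2^{2^{e_i}}$, where $e_i=(k+2-i)\log_2B=O(k^2\log(cn))$ is an integer
bounded by a polynomial in the length of $\Phi$. We replace the $k$ power conditions
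by the formulas $\Pow_{e_i}$ of Lemma~\ref{lem:power}. This gives a cube sentence in
polynomial time. We apply Lemma~\ref{lem:inversion} to it and insert unused variables
to make the quantifiers alternate strictly, starting with $\exists$. The result is an
instance of \fotrinv equivalent to $\Phi$.
\end{proof}

\paragraph{Completeness for the Real Polynomial Hierarchy.}
With a fixed number of blocks, Lemma~\ref{lem:power} is not needed.

\HierarchyTHM*

\begin{proof}
Membership is as before. For hardness let $k=2j+1$, and regard a $\Pi_{2j}$-sentence
as a sentence with $k$ blocks of which the first is empty. That block is still empty
in~\eqref{eq:final}. Since $k$ is fixed, $\log_2D_i\le B^{k+1}$ is polynomial in $n$.
So each power condition in~\eqref{eq:final} can be written as a chain of polynomially
many squarings, whose variables join the last existential block.
Lemma~\ref{lem:inversion} also enlarges only that block.
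\end{proof}

\paragraph{Short Ranges.}
The reduction to the packing game in~\cite{MMMSS25} starts from a variant called
\textsc{Ranged}-\fotrinv. For a fixed $\kappa>0$, each of its $N$ variables comes
with its own range, of length at most $N^{-\kappa}$. A small change in
Lemma~\ref{lem:inversion} shows that this variant is \QR-hard too.

Take $\eta=2^{-\ell}\le\frac14$, substitute $x=a/\eta$, and scale each equation so
that the absolute values of its coefficients sum to at most $\eta$. Give the input
variables the range $[\frac34,\frac34+\eta]$ and omit $V_a$ and $W_a$. Every program
value is now either a known constant or of absolute value at most $2\eta$. Hence each
variable can be confined to a known subinterval of $[\frac12,2]$ of length at most
$4\eta$. Since $N\le\ell\cdot|\Phi|^{O(1)}$, some $\ell=O(\log|\Phi|)$ gives
$4\eta\le N^{-\kappa}$.

\end{document}
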